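# Maximal rank for general unions of Lagrangian subspaces: the Dragt–Abell conjecture in large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ and all sufficiently large $d$, a general union of any number of involutive $(n-1)$-planes in $\mathbb P^{2n-1}$ has maximal rank in degree $d$. This proves the Dragt–Abell conjecture, and its degree bound for completing symplectic jets, in every dimension apart from finitely many degrees. The same proof gives the Carlini–Catalisano–Geramita conjecture for sufficiently many linear spaces of equal dimension.

## 1. Introduction

We work over $\mathbb C$. Put $N(q,d)=\binom{q+d-1}{d}$ and $M(2n,d)=\lceil N(2n,d)/N(n,d)\rceil$.

Dragt and Abell conjectured (see [LPPW, §2]) that a symplectic vector space $V$ of dimension $2n$ has $M(2n,d)$ Lagrangian subspaces $L_i$ with $\sum_i\operatorname{Sym}^dL_i=\operatorname{Sym}^dV$. By counting dimensions, fewer cannot suffice.

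### Previous results

* Løw, Pereira, Peters and Wold [LPPW] proved the conjecture by computer for $n=3$ and $3\le d\le12$. For $n=2$ they showed that $r$ general involutive lines have maximal rank in degree $d$, except in Todd's case $(r,d)=(7,4)$.
* Without the Lagrangian condition, Hartshorne and Hirschowitz [HH] proved maximal rank for general lines. Carlini, Catalisano and Geramita [CCG] conjectured it for all general unions of disjoint linear spaces. The recent paper [HHT], which bounds the regularity of generic arrangements, describes the Hilbert function problem for higher-dimensional spaces as largely open.
* For arbitrary $n$ and large $d$, the best estimate I know comes from the stationarity theorem of Blomenhofer and Casarotti [BC]. Write $N=\dim\operatorname{Sym}^dV$ and $m=N(n,d)$. Applied to $L\mapsto\operatorname{Sym}^dL$, it gives maximal rank when $|r-N/m|\ge m$. This leaves on the order of $d^{n-1}$ values of $r$ undecided in each degree, including the conjectured one.

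### New results

Let $v=\dim V$. We treat two cases together.

* **(Sp)** $v=2n$, $G=\mathrm{Sp}(V)$, and $\mathcal L$ is the family of Lagrangian subspaces.
* **(GL)** $v\ge2n$, $G=\mathrm{GL}(V)$, and $\mathcal L$ is the family of all $n$-dimensional subspaces.

**Theorem A.** *Let $n\ge3$. There are $d_0$ and $\varepsilon>0$, depending only on $n$ and $v$, with the following property. Let $d\ge d_0$ and $r\ge0$. Let $Z\subset\mathbb P(V)$ be a closed subscheme, possibly empty, with $\operatorname{codim}Z\ge n$ and $\operatorname{reg}\mathcal I_Z\le\varepsilon d$. Then for general $L_1,\dots,L_r\in\mathcal L$ and $\Sigma=Z\cup\bigcup_i\mathbb P(L_i)$, the map*
$$H^0(\mathbb P(V),\mathcal O(d))\longrightarrow H^0(\Sigma,\mathcal O_\Sigma(d))$$
*has maximal rank.*

**Corollary B.** *For every $n$, the Dragt–Abell conjecture holds for all sufficiently large $d$. For such $d$, every symplectic $d$-jet $P$ at $0\in\mathbb C^{2n}$ has a polynomial symplectic automorphism $F$ with*
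$$F-P=O(\|z\|^{d+1}),\qquad \deg F\le d^{M(2n,d+1)}.$$

**Corollary C.** *Fix $k$ and $\nu>2k$. For all sufficiently large $r$, a general union of $r$ $k$-planes in $\mathbb P^\nu$ has maximal rank in every degree.*

The proof uses no computer calculation. I do not compute $d_0$, so finitely many degrees remain undecided for each $n\ge3$.

We first prove maximal rank up to an error of $m^2$ conditions. We then collide groups of subspaces into schemes with movable embedded components. Embedded components of dimension $k$ reduce the error to $O(d^{2k})$, and those of dimension zero remove it. The use of nilpotent limits goes back to [HH]. Section 3 extends the stationarity argument of Ådlandsvik, Nenashev and [BC].

**Conventions.** Put $E=\operatorname{Sym}^dV$, on which forms act by differentiation. For a subscheme $Z$, put $\langle Z\rangle=H^0(\mathcal I_Z(d))^\perp\subset E$. Thus $\langle\mathbb P(L)\rangle=\operatorname{Sym}^dL$. Subspaces are *independent* if their sum is direct. The *density* of $K$ in $W$ is $\dim(K\cap W)/\dim W$. We use a basis $X_1,\dots,X_n,Y_1,\dots,Y_{v-n}$ of $V$, symplectic in case (Sp), with dual coordinates $x,y$, and write $\partial_j=\partial/\partial X_j$. All asymptotics refer to $d\to\infty$.

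## 2. Density estimates

These estimates are in the spirit of the theorems of Macaulay and Green, and we prove them directly.

Call $s_0,\dots,s_e\in[0,1]$ *$q$-decreasing* if $s_0\in\{0,1\}$ and $s_{i-1}-s_i\ge s_i(1-s_i)/(qi)$ for all $i\ge1$. Let $\bar s$ be the mean of such a sequence with weights $N(q,i)$. Since $N(q+1,i-1)=\frac iqN(q,i)$, Abel summation gives
$$(\bar s-s_e)N(q+1,e)=\sum_{i=1}^e(s_{i-1}-s_i)N(q+1,i-1)\ge\frac{s_e(1-\bar s)}{q^2}N(q+1,e).$$
Both $\bar s(1-\bar s)$ and $s_e(1-s_e)$ are at most $s_e(1-\bar s)+(\bar s-s_e)$. Hence
$$\bar s-s_e\ge\frac{\max\{\bar s(1-\bar s),\,s_e(1-s_e)\}}{q^2+1}.\tag{1}$$

**Lemma 1.** *Let $K\subset\operatorname{Sym}^e\mathbb C^q$ and let $\ell\in(\mathbb C^q)^*$ be general. The densities $\kappa_i$ of $\ell^{e-i}K$ in $\operatorname{Sym}^i\mathbb C^q$ are $q$-decreasing.*

*Proof.* The case $q=1$ is trivial. Assume the result for $q$, and let $K\subset\operatorname{Sym}^e\mathbb C^{q+1}$. Let $s_i$ be the density of $K_i=\ell^{e-i}K\cap\operatorname{Sym}^i(\ker\ell)$ in $\operatorname{Sym}^i(\ker\ell)$.

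As $\ell$ is general, for any $\ell'$ each $w\in K\cap\ker\ell^{j+1}$ extends to a holomorphic curve $w(t)\in K\cap\ker(\ell+t\ell')^{j+1}$. Differentiating gives $(j+1)\ell'\ell^jw=-\ell^{j+1}w'(0)$. Thus $\ell'K_i\subset K_{i-1}$ for every $\ell'$. By induction, $(s_i)$ is $q$-decreasing.

Now $\kappa_i$ is the weighted mean of $s_0,\dots,s_i$. So by (1),
$$\kappa_{i-1}-\kappa_i=\frac qi(\kappa_i-s_i)\ge\frac{q\,\kappa_i(1-\kappa_i)}{(q^2+1)i}\ge\frac{\kappa_i(1-\kappa_i)}{(q+1)i}.\qquad\square$$

Put $\theta=1/(2n^2+2)$ and $\psi(\xi)=\xi+\theta\xi(1-\xi)$. This function is increasing on $[0,1]$.

**Lemma 2.**

*(a) Let $2\le p\le n$ and $\lambda\ge1$, and let $e$ be large in terms of $p,\lambda$. If $K\subset\operatorname{Sym}^e\mathbb C^p$ has density $\xi$ in $\ker\ell^\lambda$ for general $\ell$, then its density in $\operatorname{Sym}^e\mathbb C^p$ is at least $\psi(\xi)$.*

*(b) If $T\subset E$ has density $\xi$ in $\operatorname{Sym}^dL$ for general $L\in\mathcal L$, then $\dim T\ge\psi(\xi)N$.*

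*Proof.* (a) Use the notation of the preceding proof. Then $\xi$ is a weighted mean of $s_{e-\lambda+1},\dots,s_e$, so $s_{e-\lambda}\ge\xi$. By (1), $\kappa_{e-\lambda}\ge\xi+2\theta\xi(1-\xi)$. The density of $K$ is a convex combination of $\xi$ and $\kappa_{e-\lambda}$, with weight at least $1/2$ on the latter.

(b) Fix a general $L$ and put $K=T\cap\operatorname{Sym}^dL$. Choose the basis so that $L$ is spanned by the $X_j$ and $\partial_1$ is general for $K$. In case (GL) put $D_j=Y_j\partial_1$. In case (Sp) put $D_1=Y_1\partial_1$ and $D_j=Y_j\partial_1+Y_1\partial_j$ for $j\ge2$. These operators commute, and $\exp(\sum u_jD_j)\in G$.

Since $L$ is general, each $w\in K$ extends to a holomorphic family $w(u)\in\operatorname{Sym}^dL$ with $\exp(\sum u_jD_j)w(u)\in T$. The coefficient of $u^b$ is $D^bw/b!$ plus terms of lower $Y$-degree. Moreover, $D^bw$ is $Y^b\partial_1^{|b|}w$ plus terms of higher degree in $Y_1$. Taking leading terms twice gives
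$$\dim T\ge\sum_jN(v-n,j)\dim\partial_1^jK=\sum_i\kappa_i\,N(n,i)\,N(v-n,d-i).$$
Both $\kappa_i$ and $N(v-n,d-i)$ are nonincreasing in $i$. By Chebyshev's sum inequality, $\dim T/N$ is at least the mean of the $\kappa_i$ with weights $N(n,i)$. Now apply Lemma 1 and (1). $\square$

## 3. Stationarity

Let $W(\tau)\subset S$ be an irreducible algebraic family of $g$-dimensional subspaces. Let $\varphi_1,\dots,\varphi_\rho:S\to Q$ be linear maps, and put $q=\dim Q$. For general parameters put $U_i=\varphi_iW(\tau_i)$ and $U_i'=\varphi_iW(\tau_i')$. Assume:

**(S)** The dimension of $\sum_{i\in I}U_i+\sum_{i\in J}U_i'$ is unchanged when a permutation of $\{1,\dots,\rho\}$ is applied to both $I$ and $J$.

A *core of rank $k$*, where $1\le k\le g$, consists of $k$-dimensional subspaces $K_i(\tau)\subset W(\tau)$, $1\le i\le\rho$, depending rationally on $\tau$. Its *span* $T\subset Q$ is the span of all $\varphi_iK_i(\tau)$, as $i$ and $\tau$ vary.

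**Lemma 3.**

*(a) Suppose $\dim(U_1+\dots+U_{j_0})<j_0g$ and $j_0+g\le\rho$. Then there are a core and an integer $j\in[j_0,j_0+g)$ with*
$$T\subset U_1+\dots+U_j,\qquad\dim T\le jk,\qquad q-\dim T\ge j(g-k).$$

*(b) Suppose $\dim(U_1+\dots+U_\rho)<\rho g$ and $\rho>g$. Then there is a core with*
$$\dim T\le(\rho+2g)k,\qquad q-\dim T\ge(\rho-g)(g-k).$$

*Proof.* (a) For $i\notin J$ put
$$K_i^J=\Big\{w\in W(\tau_i):\varphi_iw\in\sum_{l\in J}U_l\Big\}.$$
By (S), its dimension $k_{|J|}$ depends only on $|J|$. These dimensions are nondecreasing, and $k_{j_0-1}\ge1$. So $k_{j-1}=k_j=:k$ for some $j\in[j_0,j_0+g)$.

Exchanging elements one at a time shows that $K_i^J$ is the same for all $J$ of size $j-1$ or $j$. Any index $l\ne i$ is omitted by some such $J$. Therefore this space depends only on $\tau_i$, and we call it $K_i(\tau_i)$.

Put $J_0=\{1,\dots,j\}$. Given $i$, choose $J\subset J_0\setminus\{i\}$ of size $j-1$, and replace $\tau_i$ by a general $\tau$. For $w\in K_i(\tau)$ we have $\varphi_iw=\sum_{l\in J}\varphi_lw_l$, and this relation shows that $w_l\in K_l(\tau_l)$. Thus $T=\sum_{l\in J_0}\varphi_lK_l(\tau_l)$.

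If $\sum_{l\in J_0}\varphi_lw_l\in T$, then subtracting elements of the $K_l(\tau_l)$ gives a relation, so each $w_l\in K_l(\tau_l)$. Hence $\bigoplus_{l\in J_0}W(\tau_l)/K_l(\tau_l)$ injects into $Q/T$.

(b) This time put
$$K_i^J=\Big\{w\in W(\tau_i):\varphi_iw\in\sum_{l\ne i}U_l+\sum_{l\in J}U_l'\Big\}\qquad(i\notin J).$$
Now $k_0\ge1$. The first $j$ with $k_{j-1}=k_j=:k$ satisfies $j\le k\le g$. As before, $K_i^J$ is the same for all $J$ of size $j-1$ or $j$, so it depends on none of the $\tau_l'$. When $l\in J$ it is symmetric in $\tau_l$ and $\tau_l'$, so it does not depend on $\tau_l$ either. We obtain a core.

Put $J_0=\{1,\dots,j\}$. The relation argument of (a), applied to the indices outside $J_0$, gives
$$T\subset\sum_{l\notin J_0}\varphi_lK_l(\tau_l)+\sum_{l\in J_0}(U_l+U_l').$$
So $\dim T\le\rho k+2jg\le(\rho+2g)k$. Since $K_l^{J_0}=K_l(\tau_l)$ for $l\notin J_0$, the same inclusion shows that $\bigoplus_{l\notin J_0}W(\tau_l)/K_l(\tau_l)$ injects into $Q/T$. $\square$

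**Lemma 4.** *Let $\varphi:S\to Q$ be linear. Suppose $\dim T\ge\frac qg\dim(\varphi^{-1}T\cap W(\tau))$ for every $T\subset Q$ and general $\tau$. Then $\bigoplus_{i=1}^rW(\tau_i)\to Q$, for general $\tau_i$, is injective if $rg\le q-g^2$ and surjective if $rg\ge q+g^2$.*

*Proof.* Use Lemma 3(a) with all $\varphi_i=\varphi$ and $\rho$ large. Any core has $\dim T\ge kq/g$.

If the map is not injective, take $j_0=r$. Then $q\le jg<(r+g)g$.

For surjectivity take $j_0=\lfloor q/g\rfloor+1$. Then $j(g-k)\le q(g-k)/g$ forces $k=g$. So $T=Q$, and $j\le r$. $\square$

## 4. A first estimate

For disjoint subschemes $Z,Z'$ we have
$$\operatorname{reg}\mathcal I_{Z\cup Z'}\le\operatorname{reg}\mathcal I_Z+\operatorname{reg}\mathcal I_{Z'}.\tag{2}$$
Indeed, if $\mathcal I_Z$ is $a$-regular, it has a resolution by sums of $\mathcal O(-a),\mathcal O(-a-1),\dots$ [La, §1.8]. At each point one of the two ideals is trivial. Tensoring with $\mathcal I_{Z'}$ therefore gives a resolution of $\mathcal I_{Z\cup Z'}$, and (2) follows.

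Fix $\varepsilon>0$ so small that $n\varepsilon<1$ and $N(v,d-a)\ge(1-\theta/4)N$ whenever $a\le n\varepsilon d$. Call $B\subset E$ *$j$-small* if $B\subset\langle Z\rangle$ for some $Z$ with $\operatorname{codim}Z\ge n$ and $\operatorname{reg}\mathcal I_Z\le j\varepsilon d$. Since $G$ is transitive on $\mathbb P(V)$, a general $\mathbb P(L)$ misses such a $Z$.

Say that a collection of subspaces of $E$ *has error at most $\delta$* if the following two conditions hold:

* it is independent if the sum of its dimensions is at most $N-\delta$;
* it spans $E$ if the sum of its dimensions is at least $N+\delta$.

**Proposition 5.** *If $B$ is $n$-small, then $\dim B\le\theta N/4$. Moreover, $B$ together with any number of general spaces $\operatorname{Sym}^dL_i$ has error at most $m^2$.*

*Proof.* Put $a=\lfloor n\varepsilon d\rfloor$. A nonzero $F\in H^0(\mathcal I_Z(a))$ defines a surjection $E\to\operatorname{Sym}^{d-a}V$ that kills $B$. This bounds $\dim B$.

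Let $T\supset B$ have density $\xi$ in a general $\operatorname{Sym}^dL$. By Lemma 4 it suffices to prove
$$\dim T-\dim B\ge\xi(N-\dim B).$$

If $\xi\ge1/2$, Lemma 2(b) gives $N-\dim T\le(1-\xi)(1-\theta/2)N\le(1-\xi)(N-\dim B)$, as required.

Suppose $\xi<1/2$. By (2), $H^1(\mathcal I_{Z\cup\mathbb P(L)}(a))=0$. So a general $F$ restricts to a general form of degree $a$ on $L$. Specializing that form to $\ell^a$ and using Lemma 1, we see that $FT$ has density at least $\xi$ in $\operatorname{Sym}^{d-a}L$ for general $F$ and $L$. Lemma 2(b) in degree $d-a$ gives
$$\dim T-\dim B\ge\dim FT\ge(1+\theta/2)(1-\theta/4)\xi N\ge\xi N.\qquad\square$$

**Lemma 6.** *There is $\beta>0$, depending only on $n$ and $v$, with the following property. Let $\Gamma$ be a fixed scheme supported on some $\mathbb P(L)$, with $\dim\langle\Gamma\rangle=(c+o(1))m$. For large $d$, the ideal sheaf of a union of $\rho\le\beta d^n/c$ general $G$-translates of $\Gamma$ has regularity at most $\varepsilon d/2$.*

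*Proof.* Put $a=\lfloor\varepsilon d/2\rfloor-1$ and $g=h^0(\mathcal O_\Gamma(a))$. The $G$-module $\operatorname{Sym}^aV$ is irreducible. Hence any subspaces $T,W$ satisfy
$$\dim(T\cap\gamma W)\le\dim T\cdot\dim W/N(v,a)$$
for general $\gamma\in G$. This follows by averaging the orthogonal projection onto $W$ over a maximal compact subgroup; see [JS, §2].

By Lemma 4, the translates impose independent conditions in degree $a$ once $(\rho+g)g\le N(v,a)$. This holds for small $\beta$, independent of $\Gamma$, and large $d$. The translates are disjoint, so $H^1(\mathcal I(a))=0$. For $i\ge2$, $H^i(\mathcal I(a+1-i))=0$ by Serre vanishing on $\Gamma$. $\square$

Decrease $\beta$ so that also $n\beta d^nm\le N/4$ for large $d$.

## 5. Clusters

A *$c$-cluster* is a limit, in the Hilbert scheme, of disjoint unions of $c$ spaces $\mathbb P(L)$ with $L\in\mathcal L$. Regularity is bounded on the Hilbert scheme. So for $d$ large in terms of $c$, the span of a $c$-cluster has dimension $cm$ and varies algebraically.

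In this section we work in case (Sp). The results transfer to case (GL) by using a $2n$-dimensional subspace of $V$. Write $\mathbb D_e=\mathbb C[X_1,\dots,X_p]_e$.

**Proposition 7.** *Let $3\le p\le n$. There are integers $c,\lambda\ge1$, an irreducible family of $c$-clusters $\Gamma_\tau$ contained in $\Gamma^+=V((y)^c)$, and a dominant map $\tau\mapsto[\ell_\tau]\in\mathbb P((\mathbb C^p)^*)$ with the following property.*

*For large $d$ there are a subspace $W^0\subset\bigcap_\tau\langle\Gamma_\tau\rangle$, integers $e,e'=d-O(1)$, and linear maps*
$$\iota:\mathbb D_e\hookrightarrow E/W^0,\qquad\pi:E/W^0\to\mathbb D_{e'},$$
*such that for general $\tau$:*

**(C1)** *$\iota(\ker\ell_\tau^\lambda)$ is a subspace of $\langle\Gamma_\tau\rangle/W^0$ of codimension $O(d^{p-3})$;*

**(C2)** *$\pi$ maps $\langle\Gamma_\tau\rangle/W^0$ into $\ker\ell_\tau^\lambda$, with kernel of dimension $O(d^{p-3})$.*

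*When $p=n$, the ratio $\lambda/c$ can be made arbitrarily large.*

### 5.1. Proof for $p=n$

Fix $\mu\ge2$. With $b$ ranging over $\mathbb N^n$, put
$$c=\#\{|b|\le\mu\},\quad c'=\#\{|b|<\mu\},\quad\Lambda=\sum_{|b|\le\mu}|b|,\quad\lambda=\sum_{|b|<\mu}|b|.$$
Then $\lambda/c\to\infty$ as $\mu\to\infty$. Put $R=\mathbb C[x]$, and write $F^{[j]}$ for the part of $F$ of degree $j$ in $y$.

Take general symmetric matrices $A_1,\dots,A_{c-1}$. Let $\Phi$ be the $(c-1)\times c$ matrix $((A_ix)^b)_{i,\,|b|\le\mu}$.

*The maximal minors of $\Phi$ are coprime.* For $x\ne0$ the map $A\mapsto Ax$ is surjective. So it suffices to show that the $(c-1)$-tuples in $\mathbb C^n$ imposing dependent conditions on polynomials of degree $\le\mu$ have codimension at least two.

In such a tuple, some point is a base point of the system through the preceding points, of which there are at most $c-2$. This base locus is always a proper subset. General $c-1$ points on an irreducible hypersurface of degree $\mu$ determine it, and irreducibility is an open condition. Hence, if the preceding points are general, their system contains an irreducible polynomial of degree $\mu$. It also contains a second independent polynomial, so its base locus has codimension at least two. This proves the claim.

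Append the row $(y^b)$ to $\Phi$, let $\Delta$ be the determinant, and put $H=\Delta^{[\mu]}$. By coprimality, the polynomials of $y$-degree at most $\mu$ that vanish on all the Lagrangians $y=A_ix$ form the module $R\Delta$.

*Limits of $H$.* Multiply $A_1,\dots,A_{c'}$ by $t\to0$. Laplace expansion gives $t^{-\lambda}H\to f(x)h(x,y)$, where
$$f=\det\big((A_ix)^b\big)_{i\le c',\,|b|<\mu},\qquad h=\det\begin{pmatrix}(A_ix)^b\\ y^b\end{pmatrix}_{c'<i<c,\ |b|=\mu}.$$
Both $f$ and $D_0=h(x,x)$ are nonzero, because for fixed $x\neq0$ the $A_ix$ are general vectors. In particular $H(x,x)\ne0$.

Replacing $A_i$ by $C^TA_iC$ for $i\le c'$ replaces $f(x)$ by a multiple of $f(Cx)$. Let $C$ tend to a matrix of rank one. We find that, for fixed $h$ and every linear form $\ell(x)\ne0$, the point $[\ell^\lambda h]$ is a limit of points $[H]$.

*The clusters.* For a nonzero form $D\in R$ put
$$\mathfrak K(D)=\{F\in(y)^{\mu+1}:D\text{ divides }F^{[\mu+1]}(x,x)\}.$$
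The scaling $(x,y)\mapsto(x,ty)$ preserves $\mathcal L$. Its limit as $t\to0$ replaces an ideal, in large degrees, by the span of its top $y$-degree forms.

Apply this limit to the union of the spaces $y=A_ix$. Then add the disjoint Lagrangian $y=x$, and apply the limit again. This gives a $c$-cluster $\Gamma$. Products of linear forms show that $\Gamma\subset\Gamma^+$. We claim that, for large $d$,
$$y_1H\in I_\Gamma,\qquad(I_\Gamma)_d\subset\mathfrak K(H(x,x))_d.\tag{3}$$
Before the second limit the ideal contains $(y_1-x_1)H$, which gives the first assertion. A nonzero element of that ideal with $y$-degree at most $\mu+1$ has the form $F=uH+F^{[\mu+1]}$ with $u\in R$, and satisfies $F(x,x)=0$. Thus $F^{[\mu+1]}\ne0$ and $F^{[\mu+1]}(x,x)=-uH(x,x)$. This gives the second assertion.

Conditions (3) are closed in $(\Gamma,[H])$ on the locus $H(x,x)\ne0$. By properness of the Hilbert scheme, for each $\ell$ there is a cluster in $\Gamma^+$ satisfying (3) with $H=\ell^\lambda h$. Let $\tau$ range over an irreducible component of the space of such pairs $(\Gamma,[\ell])$ that dominates the space of $[\ell]$.

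*Verification.* Put $W^0=\mathfrak K(D_0)_d^\perp$, $e=d-\deg D_0$ and $e'=e-1$. Let $\iota$ and $\pi$ be the duals of
$$\mathfrak K(D_0)_d\twoheadrightarrow R_e,\ \ F\mapsto F^{[\mu+1]}(x,x)/D_0,\qquad R_{e-1}\to\mathfrak K(D_0)_d,\ \ u\mapsto uy_1h.$$
The inclusions in (C1) and (C2) follow from (3). Since $\deg(\ell^\lambda D_0)=\Lambda$,
$$\operatorname{codim}\mathfrak K(\ell^\lambda D_0)_d=\sum_{|b|\le\mu}N(n,d-|b|)+N(n,d)-N(n,d-\Lambda)=cm+O(d^{n-3}),$$
because the first-order corrections cancel. This proves (C1). Finally $\pi\iota=\partial_1$, whose kernel on $\ker\ell^\lambda$ has dimension $O(d^{n-3})$. Together with (C1), this proves (C2). $\square$

### 5.2. Diagonal limits

Take $t^{(1)},\dots,t^{(c)}\in\mathbb C^n$ with algebraically independent coordinates, and positive real weights $w_j$. For $z>0$, consider the $c$ disjoint Lagrangians
$$\operatorname{span}\{X_j+z^{w_j}t^{(i)}_jY_j:1\le j\le n\}.$$
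Let $\Gamma$ be a limit of their union as $z\to0$.

Decompose $E$ into *blocks* $E_a$, $|a|=d$, with bases $X^{a-b}Y^b$, $0\le b\le a$. For large $d$, the span of the union is the direct sum, over all blocks, of the row spaces of the matrices
$$\Big(\tbinom ab\,z^{w\cdot b}\,(t^{(i)})^b\Big)_{i,b}.$$
All their maximal minors are nonzero. So in each block, the nonzero Plücker coordinates of the limit correspond exactly to the sets of $c$ monomials $Y^b$ of least total weight.

If there are no ties, the limit is spanned by the $c$ lightest monomials. We call these *selected*. They have $|b|<c$, so $\Gamma\subset\Gamma^+$.

### 5.3. Proof of Proposition 7 for $3\le p<n$

Take $c=p+1$ and $\lambda=1$. Choose $\mathbb Q$-independent weights with $1<w_1<\dots<w_p<2$. Take the remaining weights so small that monomials of degree less than $c$ are compared first by their part in $Y_1,\dots,Y_p$.

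For $\tau\in\mathbb C^{p-1}$, let $\Gamma_\tau$ be the image of $\Gamma$ under the symplectic map
$$\alpha_\tau:\quad X_j\mapsto X_j+\tau_jX_p\ \ (j<p),\qquad Y_p\mapsto Y_p-\sum_{j<p}\tau_jY_j,$$
which fixes the other basis vectors. Put $\ell_\tau=\partial_p-\sum\tau_j\partial_j$. Then $\alpha_\tau$ commutes with $\partial_1,\dots,\partial_{p-1}$ and maps $\ker\partial_p$ to $\ker\ell_\tau$.

Write $a=(a',a'')$, where $a'$ consists of the first $p$ entries, and put $u=\prod_{j>p}(a_j+1)$. We define a subspace $W^0\subset\langle\Gamma\rangle$, invariant under all $\alpha_\tau$, separately for each $a''$.

* **$u\ge c$.** The selected $Y^b$ involve only $Y_{p+1},\dots,Y_n$ and do not depend on $a'$. Include all selected monomials.
* **$2\le u<c$.** Include all monomials with $b'=0$; they are selected. For $i<p$ and $a_i\ge1$, whether $Y_iY^{b''}$ is selected depends only on the number of zeros among $a_1,\dots,a_{i-1}$, and does so monotonically. If no zero is needed, include it with every coefficient in $X_1,\dots,X_p$. If exactly one is needed, include it with coefficients in $\ker(\partial_1\cdots\partial_{i-1})$. Since $u(p-1)\ge p+1$, we have included every selected monomial for which $a'$ has at most one zero.
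* **$u=1$.** Include
$$\mathbb D_d\oplus\bigoplus_{i\le p}\mathbb D_{d-1}Y_i\ \oplus\ \ker(\partial_2\cdots\partial_{p-1})\,Y_1^2\ \oplus\ \ker(\partial_1)\,Y_2^2,$$
with the kernels taken in $\mathbb D_{d-2}$.

When $u=1$, the monomial $Y_1^2$ is selected exactly when $a_1\ge2$ and $a_2\cdots a_p=0$. Thus $\langle\Gamma\rangle$ contains
$$W^0+\ker(\partial_2\cdots\partial_p)\,Y_1^2.$$
Every selected monomial outside this space lies in a block with $u<c$ and with two entries of $a'$ at most $1$. There are $O(d^{p-3})$ such blocks.

Put $e=e'=d-p$. Let $\pi$ extract the terms $F\,Y_1^2$ with $F\in\mathbb D_{d-2}$ and return $\partial_2\cdots\partial_{p-1}F$. Let $\iota$ be the inverse of $\pi$ on the image of $\mathbb D_{d-2}Y_1^2$ in $E/W^0$. The preceding paragraph gives (C1). Since $\pi\iota$ is the identity, it also gives the kernel bound in (C2).

It remains to check the inclusion in (C2). Suppose a selected monomial has nonzero image under $\pi\alpha_\tau$. Then $u=1$, its $Y$-part is quadratic in $Y_1,Y_p$, and $a_2,\dots,a_{p-1}\ge1$. Since a quadratic monomial is selected, $a_1a_p=0$.

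If $a_1=0$ and $a_p>0$, only one quadratic monomial is selected. It cannot be $Y_p^2$, because $Y_2Y_p$ is lighter. So $a_p=0$, and the image lies in $\ker\ell_\tau$. $\square$

### 5.4. A cluster with one movable condition

**Lemma 8.** *There are $9$-clusters whose spans, for large $d$, have the form $W^-\oplus\mathbb Cw$. Here $W^-$ is fixed, and $\mathbb Cw$ runs through infinitely many lines in a fixed $2$-dimensional space $S$ with $S\cap W^-=0$.*

*Proof.* In §5.2 take $w_2,\dots,w_n$ to be $\mathbb Q$-independent and close to $1$, and put $w_1=2w_2+2w_3$. Ties occur only at weights $\ge w_1$, and only in blocks containing both $Y_1$ and $Y_2^2Y_3^2$. Such a block contains the eight proper divisors of $Y_2^2Y_3^2$.

Unless $a=(d-4,2,2,0,\dots,0)$, it also contains one of $Y_2^3,Y_3^3,Y_4,\dots,Y_n$. Then its nine lightest monomials are uniquely determined.

In the exceptional block, the limit is spanned by eight monomials and one combination of the two tied monomials. Both coefficients are nonzero. Scaling all the $t_1^{(i)}$ rescales their ratio. $\square$

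## 6. Shrinking the error

For each $p=n,\dots,3$, fix a family from Proposition 7, of cluster size $c_p$. Put
$$\rho_p=\lfloor\beta d^n/c_p\rfloor,\qquad W^-=\bigcap_\tau\langle\Gamma_\tau\rangle,\qquad W(\tau)=\langle\Gamma_\tau\rangle/W^-,\qquad g_p=\dim W(\tau).$$
We omit the index $p$ when it is clear. The *$p$-th batch* consists of $\rho_p$ spaces $\gamma_i\langle\Gamma_{\tau_i}\rangle$, with $\gamma_i\in G$ and $\tau_i$ general.

The spaces $\ker\ell^\lambda$ have zero intersection. So (C2) shows that $\pi$ kills $W^-/W^0$, which has dimension $O(d^{p-3})$. The spaces $\ker\ell^\lambda$ also span $\mathbb D_e$. We may therefore regard $\iota$ as a map to, and $\pi$ as a map from, $S=\langle\Gamma^+\rangle/W^-$. Then (C1) and (C2) hold for $W(\tau)$, the kernel of $\iota$ has dimension $O(d^{p-3})$, and
$$g\sim\dim\ker\ell^\lambda\sim\frac{\lambda d^{p-2}}{(p-2)!}.$$

Fix a very general sequence of parameters $\sigma_1,\sigma_2,\dots$. The ideals $\sum_{a\le s}I_{\Gamma_{\sigma_a}}$ stabilize as $s$ grows. Hence there is $s\ge2$, independent of $d$, such that
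$$W(\sigma_1)\cap\dots\cap W(\sigma_s)=0.\tag{4}$$

Put $\eta=\theta/100$, $\delta_{n+1}=m^2$, and $\delta_p=3g_p^2$ for $p\le n$. We can arrange that, for large $d$,
$$\delta_{p+1}\le\eta\rho_pg_p\qquad(3\le p\le n).\tag{5}$$
For $p<n$ this is automatic, since the two sides have orders $d^{2p-2}$ and $d^{n+p-2}$. For $p=n$ both sides have order $d^{2n-2}$, and we choose $\lambda/c$ large enough.

**Proposition 9.** *Let $3\le p\le n+1$ and let $d$ be large. For every $(p-1)$-small $B$ and every $r\ge0$, the collection consisting of $B$, the batches $p,\dots,n$, and $r$ general spaces $\operatorname{Sym}^dL_i$ has error at most $\delta_p$.*

*Proof.* The case $p=n+1$ is Proposition 5. Assume the result for $p+1$.

**Step 1: reduction to a quotient.** The space $B$ and the batches have total dimension at most $N/2$. We may increase $r$ when proving independence, and decrease it when proving spanning. So assume that the total dimension is within $\delta_p+m=o(\rho g)$ of $N$.

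Replace each member of the $p$-th batch by $\gamma_iW^-$. Let $Q$ be the quotient of $E$ by the sum of the resulting collection, and let $\varphi_i:S\to Q$ be induced by $\gamma_i$.

We will test $Q$ with subspaces $S_i\subset S$, of which all but $O(\rho/d)$ lie in $W(\sigma_1)+\dots+W(\sigma_s)$. Apply Lemma 6 to $\Gamma_{\sigma_1}\cup\dots\cup\Gamma_{\sigma_s}$, whose span has dimension $(c+o(1))m$. For the exceptional indices, apply it to $\Gamma^+$. By (2), $B$ and the $\gamma_i$-translates of the preimages of the $S_i$ in $E$ are independent, and their sum is $p$-small. So the induction hypothesis applies to this sum.

Taking all $S_i=0$ and using (5), we see that the collection defining $Q$ is independent. Hence $q=\dim Q=(1+o(1))\rho g$. For the other tests, (5) gives:

> **(T)** The map $\bigoplus S_i\to Q$ is injective if $\sum\dim S_i\le(1-2\eta)\rho g$, and surjective if $\sum\dim S_i\ge(1+2\eta)\rho g$.

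Only two tests are used below, and they depend only on the $\sigma_a$. By semicontinuity of rank, (T) holds for them when all parameters are jointly general. We now fix general $\gamma_i$, general $L_i$, and general members of the batches $p+1,\dots,n$. Then (T) and (4) hold for general $\sigma_a$. Condition (S) holds because generic ranks are unchanged by permuting the $\gamma_i$.

It remains to prove that $\bigoplus_{i\le\rho}W(\tau_i)\to Q$ is injective if $\rho g\le q-3g^2$, and surjective if $\rho g\ge q+3g^2$. We first prove the following.

> **Claim.** Suppose a core produced by Lemma 3 satisfies
> $$\dim T\le(1+o(1))\rho k,\qquad q-\dim T\ge(1-o(1))\rho(g-k).\tag{6}$$
> Then $k=g$ and $T=Q$.

Put $\bar g=\dim\mathbb D_e$. It has order $dg$, and $\dim\mathbb D_{e'}\sim\bar g$. All estimates below are uniform in $k$, $B$ and $r$.

**Step 2: the case $k>g/2$.** Let $C_i\subset\mathbb D_e$ be the preimage under $\iota$ of the span of all $K_i(\tau)$. By (C1), $C_i$ meets a general $\ker\ell^\lambda$ in codimension at most $g-k$. In particular its density there is at least $1/3$. Lemma 2(a) gives
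$$\operatorname{codim}C_i\le(1-\theta/3+o(1))\,\bar g\,\frac{g-k}{g}.$$
Take $S_i=\iota(\mathbb D_e)$ for $\lceil(1+2\eta)\rho g/\dim\iota(\mathbb D_e)\rceil$ indices, and $S_i=0$ for the others. By (T) these spaces span $Q$. Since $\varphi_i\iota(C_i)\subset T$,
$$q-\dim T\le(1+2\eta)(1-\theta/3+o(1))\rho(g-k)\le(1-\theta/4)\rho(g-k).$$
With (6), this forces $k=g$ and $T=Q$.

**Step 3: the case $k\le g/2$ is impossible.** Write $k=k_1+k_2$, where $k_1=\dim\pi K_i(\tau)$ and $k_2=\dim(K_i(\tau)\cap\ker\pi)$ for general $\tau$. These numbers do not depend on $i$, because the construction in Lemma 3 is compatible with permuting the general elements $\gamma_i$. Put $\nu=\lceil d^{3/2}\rceil$. We claim that
$$\dim\sum_{a\le s}\big(K_i(\sigma_a)\cap\ker\pi\big)\ge(1+1/s)k_2,\tag{7}$$
$$\dim\sum_{a\le\nu}K_i(\sigma_a)\ge(1+\theta/3)\,\bar gk_1/g.\tag{8}$$

By (4), the sum in (7) injects into the direct sum of its quotients by the $s$ summands. Its dimension $t$ therefore satisfies $t\le s(t-k_2)$. This proves (7).

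For (8), put $P_a=\sum_{a'\le a}\pi K_i(\sigma_{a'})$. We may assume $\dim P_\nu<2\bar gk_1/g$. Then for some $a<\nu$,
$$\dim P_{a+1}-\dim P_a\le\frac{2\bar g}{g\nu}k_1=o(1)k_1.$$
The parameter $\sigma_{a+1}$ is general relative to $P_a$. By (C2), $P_a$ therefore has density at least $(1-o(1))k_1/g$ in a general $\ker\ell^\lambda$. Since $k_1/g\le1/2$, Lemma 2(a) gives (8).

Now put $j=\lfloor(1-3\eta)\rho g/\bar g\rfloor=O(\rho/d)$, and use the test
$$S_i=\sum_{a\le\nu}W(\sigma_a)\quad(i\le j),\qquad S_i=\sum_{a\le s}\big(W(\sigma_a)\cap\ker\pi\big)\quad(i>j).$$
By (C1), the first space has dimension at most $\bar g+\nu\,O(d^{p-3})=(1+o(1))\bar g$. By (C2), the second has dimension $o(g)$. So $\bigoplus S_i\to Q$ is injective by (T). From (7) and (8),
$$\dim T\ge j(1+\theta/3)\frac{\bar gk_1}g+(\rho-j)(1+1/s)k_2\ge(1+\theta/4)\rho k_1+\Big(1+\frac1{2s}\Big)\rho k_2.$$
Since $k\ge1$, this contradicts (6). The Claim is proved.

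**Step 4: conclusion.** Note that $g=o(\rho)$.

Suppose $\rho g\le q-3g^2$ and the map is not injective. Lemma 3(b) gives a core satisfying (6). By the Claim, $q=\dim T\le\rho g+2g^2$, a contradiction.

Suppose $\rho g\ge q+3g^2$. Apply Lemma 3(a) with $j_0=\lfloor q/g\rfloor+1=(1-o(1))\rho$. The resulting core satisfies (6). By the Claim, $Q=T\subset U_1+\dots+U_\rho$. $\square$

## 7. Proofs of the main results

**Proof of Theorem A.** The regularity assumption gives $\dim\langle Z\rangle=h^0(\mathcal O_Z(d))$. We must show that $\langle Z\rangle$ and the spaces $\operatorname{Sym}^dL_i$ are independent or span $E$.

It suffices to treat the floor and ceiling of $(N-\dim\langle Z\rangle)/m$ as values of $r$. The total dimension is then within $m$ of $N$. By the choice of $\beta$, we also have $r\ge n\beta d^n$.

Specialize some of the $L_i$ to the batches $3,\dots,n$. Specialize a further $9\rho$ of them, where $\rho=\lfloor\beta d^n/9\rfloor$, to general translates
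$$\gamma_i(W^-\oplus\mathbb Cw_i)$$
of the spaces of Lemma 8, with $w_i\in S$ general. By semicontinuity it suffices to prove maximal rank for this collection.

We have $\rho\ge m+\delta_3$ for large $d$, since $n\ge3$ and $\delta_3=O(d^2)$. The space $W^-\oplus S$ is the span of the union of two fixed clusters. By Lemma 6 and (2), the sum $\langle Z\rangle+\sum_i\gamma_i(W^-\oplus S)$ is direct and $2$-small. Proposition 9 with $p=3$ therefore shows:

1. If all the lines $\gamma_i\mathbb Cw_i$ are omitted, the collection is independent.
2. If each is enlarged to $\gamma_iS$, the collection spans $E$.

Let $Q$ be the quotient of $E$ by the collection in item 1. If the $\gamma_iw_i$ are independent in $Q$, we are done. Otherwise, by symmetry, each $\gamma_iw_i$ lies in the span of the others in $Q$. As $w_i$ is general, that span contains the image of $\gamma_iS$. This holds for every $i$, so by item 2 the $\gamma_iw_i$ span $Q$. $\square$

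**Proof of Corollary B.** Let $V$ be the space of linear forms on $\mathbb C^{2n}$ with its Poisson bracket. The spanning statement follows from Theorem A with $Z=\varnothing$ when $n\ge3$, from [LPPW] when $n=2$, and from the Vandermonde determinant when $n=1$.

For the completion, put $M=M(2n,d+1)$ and choose Lagrangians with $\sum_{i\le M}\operatorname{Sym}^{d+1}L_i=\operatorname{Sym}^{d+1}V$. Differentiating shows that the same $L_i$ span every lower degree.

After composing with an affine symplectic map, assume $P(z)=z+O(\|z\|^2)$. For $h_i\in\bigoplus_{j=3}^{d+1}\operatorname{Sym}^jL_i$, let $\xi_{h_i}$ be the Hamiltonian vector field. It is constant along its own flow. Hence the kick $F_i(z)=z+\xi_{h_i}(z)$ is a symplectic automorphism of degree at most $d$.

Suppose $F=F_1\circ\dots\circ F_M$ agrees with $P$ through degree $j-1$, where $2\le j\le d$. Comparing the terms of degree $j-1$ in $P^*\omega$ and $F^*\omega$ shows that the degree $j$ part of $P-F$ is a Hamiltonian field. Write its Hamiltonian as $\sum h_i'$ with $h_i'\in\operatorname{Sym}^{j+1}L_i$. Replacing each $h_i$ by $h_i+h_i'$ gives agreement through degree $j$. Starting from $h_i=0$, induction on $j$ produces the required $F$, of degree at most $d^M$. $\square$

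**Proof of Corollary C.** The case $k=0$ is elementary, and $k=1$ is [HH]. For $k\ge2$, Theorem A in case (GL) covers all $d\ge d_0$. If $r\ge N(\nu+1,d_0)$, the union contains that many general points, so the restriction map is injective in every degree $d<d_0$. $\square$
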